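\documentclass[a4paper,12pt,leqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage[breaklinks]{hyperref}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{theorem}[subsection]{Theorem}
\numberwithin{equation}{subsection}
\setlist[enumerate,1]{(a)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\IH}{\mathrm{IH}}
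\newcommand{\IC}{\mathrm{IC}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Qlb}{\overline{\Q}_\ell}
\newcommand{\pH}{\prescript{p}{}{\mathcal{H}}}

\begin{document}
\title{Slopes of $\ell$-adic cohomology of rigid spaces\\
via perverse constituents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lu and Zheng on the integrality and
the slopes of Frobenius eigenvalues on the $\ell$-adic cohomology and
intersection cohomology of rigid spaces over $p$-adic local fields. We carry
Deligne's bounds for constant coefficients over finite fields to each simple
perverse constituent of the nearby cycles, using the classical decomposition
theorem on the special fiber. No theory of integral sheaves is needed.
\end{abstract}

\section{Introduction}

Fix a finite extension $K$ of $\Q_p$ with residue field $k=\F_q$, a completed
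algebraic closure $C$ of $K$, and a prime $\ell\ne p$. Lu and Zheng \cite{LZ}
bounded the $p$-adic valuations of the Frobenius eigenvalues on the
$\ell$-adic cohomology and intersection cohomology of rigid spaces over $K$.
The purpose of this paper is to give a simpler proof of their theorem.

We need some notation. Throughout, $g\in G_K$ is an arbitrary lift of the
geometric Frobenius $\Fr_q\in G_k$. The \emph{$q$-slopes} of a nonzero
algebraic number $\alpha$ are the ratios $v(\alpha)/v(q)$, for the valuations
$v$ of $\Q(\alpha)$ above $p$. Let $X$ be a quasi-compact quasi-separated
(qcqs) rigid space over $K$. We use the category
$D^b_{\mathrm{zc}}(X,\Q_\ell)$ of Bhatt and Hansen \cite{BH}, with its
perverse t-structure, its Verdier duality $D_X$, and the intersection complex
$\IC_X$, normalized to be perverse. Following \cite{LZ}, we set
\[
H^i_c(X_C,L)=H^{-i}(X_C,D_XL)^\vee,\qquad
\IH^i_{(c)}(X_C,\Q_\ell)=H^i_{(c)}(X_C,\IC_X).
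\]
We do not assume that $X$ is separated.

\begin{theorem}\label{t.main}
Let $X$ be a qcqs rigid space over $K$, let $d=\dim(X)$, and let $i\in\Z$.
Let $\alpha$ be an eigenvalue of $g$ on one of the groups
\[
H^i(X_C,\Q_\ell),\quad H^i_c(X_C,\Q_\ell),\quad
\IH^{i-d}(X_C,\Q_\ell),\quad \IH^{i-d}_c(X_C,\Q_\ell).
\]
Then $\alpha$ is an algebraic integer and a unit away from $p$, and every
$q$-slope of $\alpha$ lies in $[0,i]\cap[i-d,d]$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{LZ}, except that for $H^i(X_C,\Q_\ell)$ the
interval obtained there is $[0,i]$. The smaller interval was predicted in
\cite[Conjecture 1.10]{LZ} and established by Wu \cite[Theorem 4.2]{Wu}.
Integrality for $H^i_c$ goes back to Mieda \cite{Mieda}.
\end{remark}

The proof also recovers the Weil property due to Hansen and Zavyalov
\cite{HZ} and the weight bounds of \cite[Corollary 1.3]{LZ}.

\begin{cor}\label{c.wt}
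In Theorem \ref{t.main}, $\alpha$ is a $q$-Weil number whose weight lies in
$[0,2i]\cap[2(i-d),2d]$.
\end{cor}

Both statements come from the following result on nearby cycles. A formal
$\cO_K$-scheme is called \emph{admissible} if it is flat and topologically of
finite type.

\begin{theorem}\label{t.psi}
Let $\cX$ be an admissible formal $\cO_K$-scheme whose generic fiber $X$ has
dimension $\le d$, and let $L$ be $\Q_\ell$ or $\IC_X[-d]$. For every locally
closed subscheme $V$ of the special fiber $\cX_s$ and every $i\in\Z$, the
eigenvalues of $g$ on $H^i_c(V_{\bar k},R\Psi_\cX L)$ satisfy the conclusion
of Theorem \ref{t.main}.
\end{theorem}

Taking for $V$ a closed point gives the bounds on stalks of \cite[Theorem
1.7]{LZ}, since the choice of a Frobenius lift affects the eigenvalues only
by roots of unity \cite[1.7.4]{WeilII}.

The difficulty lies in the intersection complex. It is a subquotient of a
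perverse direct image of the constant sheaf on a resolution, and bounds on
the cohomology of a perverse sheaf do not pass formally to subquotients. Lu
and Zheng impose integrality conditions on stalks, and prove that these are
inherited by perverse truncations and subquotients \cite[Theorem 2.3,
Corollary 2.12]{LZ}. Their argument rests on Zheng's theorems that such
conditions are preserved by arbitrary direct images and by nearby cycles
\cite{Zint}.

We instead impose the conclusion of Theorem \ref{t.psi} on \emph{every simple
perverse constituent} from the outset. Passing to subquotients is then
automatic, and the condition is local because all $V$ are allowed. The one
thing to prove is stability under proper direct image. This follows by a
dimension count from the decomposition theorem over $\F_q$ (Proposition
\ref{p.proper}). That theorem, which is not used in the proof of
\cite[Theorem 1.1]{LZ}, takes the place of \cite[Section 2]{LZ} and of the
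stability theorems of \cite{Zint}. We also dispense with the hypercovers and
the continuity of compactly supported cohomology used in \cite[Section
3]{LZ}. Section \ref{s.2} contains the argument over finite fields, and
Section \ref{s.3} applies it to nearby cycles.

\begin{remark}
\begin{enumerate}
\item The geometric reductions in Section \ref{s.3} are not new. The passage
    to the semistable case by resolution, algebraization, and alteration is
    the one by which Hansen and Zavyalov prove that nearby cycles are mixed
    \cite[Section 3]{HZ}. Related reductions appear in \cite{Mieda} and, for
    weights of algebraic nearby cycles, in work of G\"ortz and Haines
    \cite[Section 10]{GH1}, \cite[Section 3]{GH2}. Duality is used as in
    \cite{LZ}, and constant coefficients on singular spaces are handled by
    the standard blow-up triangle.
\item Another route to intersection cohomology, pointed out in \cite[Theorem
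    1.2.1]{HZ}, is a decomposition theorem on the generic fiber. Yang
    \cite{Yang} has recently proved one for projective morphisms of rigid
    spaces, deriving it from the algebraic theorem by Popescu approximation
    and a study of vanishing cycles. We use no splitting result on rigid
    spaces.
\end{enumerate}
\end{remark}

\subsection*{Conventions}
Schemes over $k$ are of finite type, and complexes on such a scheme $Z$ are
objects of $D^b_c(Z,\Qlb)$. The terms \emph{mixed} and \emph{pure} are as in
\cite[5.1]{BBD}. For nonseparated $Z$ we again define $H^i_c(Z_{\bar k},L)$
as $H^{-i}(Z_{\bar k},D_ZL)^\vee$. The excision sequence and the
compatibility with proper direct image remain valid, by duality. A
\emph{$q$-Weil number} of weight $w\in\Z$ is an algebraic number all of whose
complex conjugates have absolute value $q^{w/2}$.

\section{Eigenvalue bounds and perverse constituents}\label{s.2}

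This section concerns only schemes over finite fields.

\begin{defn}
For integers $i$ and $d\ge0$, let $\Sigma_q(i,d)$ be the set of $q$-Weil
numbers $\alpha\in\Qlb$ such that
\[
\alpha/q^{\max(0,i-d)}\quad\text{and}\quad q^{\min(i,d)}/\alpha
\]
are algebraic integers.
\end{defn}

These are exactly the $q$-Weil numbers that satisfy the conclusion of Theorem
\ref{t.main}. Directly from the definition, we have
\begin{gather}
q^m\,\Sigma_q(i-c,e)\subseteq\Sigma_q(i,d)
\quad\text{if $0\le m\le c$ and $c+e\le d$},\label{e.shift}\\
\alpha\in\Sigma_q(i,d)\iff q^d/\alpha\in\Sigma_q(2d-i,d),\label{e.dual}\\
\alpha\in\Sigma_q(i,d)\iff\alpha^n\in\Sigma_{q^n}(i,d)
\quad\text{for any $n\ge1$}.\label{e.power}
\end{gather}

Let $L$ be a complex on a $k$-scheme $Z$. By a \emph{constituent} of $L$ we
mean a complex $S[-n]$, where $n\in\Z$ and $S$ is a simple subquotient of the
perverse sheaf $\pH^nL$. Perverse truncations and Jordan--H\"older series
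exhibit $L$ as a finite iterated extension of its constituents.

\begin{defn}
Let $\cB_d(Z)$ be the class of mixed complexes $L$ on $Z$ such that, for
every locally closed $V\subseteq Z$ and every $i\in\Z$, the eigenvalues of
$\Fr_q$ on $H^i_c(V_{\bar k},L)$ lie in $\Sigma_q(i,d)$. Let $\cC_d(Z)$ be
the class of complexes all of whose constituents lie in $\cB_d(Z)$.
\end{defn}

The following example is the only place where an integrality theorem is used.

\begin{example}\label{e.const}
Let $V$ be a separated $k$-scheme of dimension $\le e$, and let $\alpha$ be
an eigenvalue of $\Fr_q$ on $H^i_c(V_{\bar k},\Qlb)$. Deligne proved that
$\alpha$ is a $q$-Weil number of some weight $w\le i$ \cite[3.3.4]{WeilII},
and that $\alpha/q^a$ is an algebraic integer for $a=\max(0,i-e)$ \cite[XXI,
5.5.3]{SGA7}. As $q^w/\alpha$ is a conjugate of $\alpha$, the number
$q^{i-a}/\alpha$ is an algebraic integer too. Since $i-a=\min(i,e)$, we get
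$\alpha\in\Sigma_q(i,e)$.

Now let $0\le m\le c$, and let $Z$ be smooth and separated of dimension $\le
d-c$. Then
\[
\Qlb(-m)[-c]\in\cC_d(Z).
\]
Indeed, the constituents of this complex are its direct summands supported on
the connected components of $Z$, and they lie in $\cB_d(Z)$ by Deligne's
bounds and \eqref{e.shift}.
\end{example}

\begin{lemma}\label{l.formal}
Let $L$ be a complex on a $k$-scheme $Z$.
\begin{enumerate}
\item The class $\cC_d(Z)$ is contained in $\cB_d(Z)$ and is stable under
    extensions and direct summands. It contains $\cC_e(Z)[-c]$ if $c\ge0$
    and $c+e\le d$.
\item If $L\in\cC_d(Z)$ and $P$ is a subquotient of $\pH^nL$, then
    $P[-n]\in\cC_d(Z)$.
\item Let $(U_a)$ be an open cover of $Z$. Then $L\in\cC_d(Z)$ if and only
    if $L|_{U_a}\in\cC_d(U_a)$ for all $a$.
\item Let $k'/k$ be a finite extension. If $L_{k'}$ lies in the class
    $\cC_d(Z_{k'})$ defined relative to $k'$, then $L\in\cC_d(Z)$.
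\end{enumerate}
\end{lemma}

\begin{proof}
(a) The long exact sequence for $H^*_c$ shows that $\cB_d$ is stable under
extensions, whence $\cC_d\subseteq\cB_d$. The long exact sequence for $\pH^*$
shows that a constituent of an extension of $L''$ by $L'$ is a constituent of
$L'$ or of $L''$. A constituent of a direct summand of $L$ is a constituent
of $L$. The last assertion follows from \eqref{e.shift}.

(b) Every constituent of $P[-n]$ is a constituent of $L$.

(c) The analogue for $\cB_d$ holds by excision, because mixedness is local
for the \'etale topology and every $V$ has a finite filtration by open
subsets with each successive difference contained in some $U_a$. Restriction
to $U_a$ is t-exact and sends a simple perverse sheaf to a simple one or to
zero. Hence the constituents of $L|_{U_a}$ are the nonzero restrictions of
the constituents of $L$, and (c) follows.

(d) The analogue for $\cB_d$ holds by \eqref{e.power} and the \'etale local
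nature of mixedness. If $M$ is a constituent of $L$, then
$M_{k'}\in\cB_d(Z_{k'})$ by (b) and (a). Thus $M\in\cB_d(Z)$.
\end{proof}

We now come to the main point. We use the following classical facts on
separated $k$-schemes. The constituents of a mixed complex are pure
\cite[5.1.7, 5.3.4]{BBD}, and proper direct images of pure complexes are pure
\cite[5.1.14]{BBD}. If $M$ is pure, then $M_{\bar k}$ is the direct sum of
the $\pH^n(M_{\bar k})[-n]$, and each $\pH^n(M_{\bar k})$ is semisimple. This
last fact is the decomposition theorem \cite[5.3.8, 5.4.1, 5.4.5]{BBD}.

\begin{prop}\label{p.proper}
If $f\colon Z'\to Z$ is a proper morphism of $k$-schemes, then $Rf_*$ sends
$\cC_d(Z')$ into $\cC_d(Z)$.
\end{prop}

\begin{proof}
Let $L\in\cC_d(Z')$ and $M=Rf_*L$. By Lemma \ref{l.formal}(c) and (a), we may
assume that $Z$ is affine and that $L$ is a shift of a simple perverse sheaf.
Then $L$ is pure, and so is $M$. Moreover $M\in\cB_d(Z)$, because proper base
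change gives
\[
H^i_c(V_{\bar k},M)\simeq H^i_c(f^{-1}(V)_{\bar k},L).
\]
Let $M_1,\dots,M_r$ be the constituents of $M$, listed with multiplicity.
They are pure, and by the decomposition theorem there is an isomorphism
\begin{equation}\label{e.split}
M_{\bar k}\simeq (M_1)_{\bar k}\oplus\dots\oplus(M_r)_{\bar k},
\end{equation}
which need not respect Frobenius. Fix $V$ and $i$, and write $\chi(N)$ for
the characteristic polynomial of $\Fr_q$ on $H^i_c(V_{\bar k},N)$. Since $M$
is an iterated extension of the $M_j$ over $k$, the polynomial $\chi(M)$
divides $\prod_j\chi(M_j)$. By \eqref{e.split} these two monic polynomials
have the same degree, so they are equal. Every root of $\chi(M_j)$ is
therefore a root of $\chi(M)$, and $M_j\in\cB_d(Z)$.
\end{proof}

\section{Constituents of nearby cycles}\label{s.3}

Let $\sigma\colon G_k\to G_K$ be the continuous section with
$\sigma(\Fr_q)=g$. Let $\cX$ be an admissible formal $\cO_K$-scheme with
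generic fiber $X$. Restricting the Galois action on $R\Psi_\cX$ along
$\sigma$ and extending scalars, we obtain a functor
\[
\psi_\cX=\Qlb\otimes\sigma^*R\Psi_\cX\colon
D^b_{\mathrm{zc}}(X,\Q_\ell)\to D^b_c(\cX_s,\Qlb).
\]
For an $\cO_K$-scheme $T$ of finite type, we define $\psi_T$ in the same way
from algebraic nearby cycles. We use the following standard properties, for
which the general reference is \cite[Appendices A and B]{HZ}.
\begin{enumerate}[label=(N\arabic*)]
\item For schemes and for formal schemes, $\psi$ commutes with restriction to
    open subsets and with proper direct image.
\item The functor $\psi_\cX$ is exact for the perverse t-structures
    \cite[Theorem 4.11]{BH}.
\item If $\cX$ is the completion of $T$ along $T_s$, then
    $\psi_\cX\Q_\ell\simeq\psi_T\Q_\ell$ \cite[Theorem A.4.4]{HZ}.
\item There are isomorphisms $\Qlb\otimes H^i_{(c)}(X_C,L)\simeq
    H^i_{(c)}((\cX_s)_{\bar k},\psi_\cX L)$ under which $g$ corresponds to
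    $\Fr_q$. The case of $H^i_c$ follows from that of $H^i$ because nearby
    cycles commute with Verdier duality \cite[Theorem 4.4]{GW}, \cite[Lemma
    A.3.8]{HZ}.
\end{enumerate}

As $\cC_d\subseteq\cB_d$, Theorem \ref{t.psi} is contained in the next
statement.

\begin{theorem}\label{t.psi2}
If $\dim(X)\le d$, then $\psi_\cX\Q_\ell$ and $\psi_\cX\IC_X[-d]$ belong to
$\cC_d(\cX_s)$.
\end{theorem}

We first treat schemes with smooth generic fiber.

\begin{lemma}\label{l.alg}
Let $T$ be a separated flat $\cO_K$-scheme of finite type such that $T_\eta$
is smooth and $\dim(T_s)\le d$. Then $\psi_T\Q_\ell\in\cC_d(T_s)$.
\end{lemma}

\begin{proof}
Suppose first that $T$ is strictly semistable. Let $T^{(c)}$ be the disjoint
union of the intersections of $c+1$ distinct irreducible components of $T_s$.
It is smooth of dimension $\le d-c$, and the map $a_c\colon T^{(c)}\to T_s$
is finite. By the description of the graded pieces of the monodromy
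filtration (\cite{RZ}, \cite[Proposition 2.7]{Saito}), $\psi_T\Q_\ell$ is an
iterated extension of the complexes
\[
a_{c*}\Qlb(-m)[-c],\qquad 0\le m\le c\le d.
\]
These lie in $\cC_d(T_s)$ by Example \ref{e.const} and Proposition
\ref{p.proper}, and hence so does $\psi_T\Q_\ell$.

For the general case, observe that we may enlarge $K$. Given a finite
extension $K_1/K$, choose $n\ge1$ with $g^n\in G_{K_1}$, and let $K'$ be the
unramified extension of $K_1$ with residue field $\F_{q^n}$. Then $g^n$ lies
in $G_{K'}$ and lifts $\Fr_{q^n}$. The complex
$\psi_{T\otimes\cO_{K'}}\Q_\ell$ formed with $g^n$ is the base change of
$\psi_T\Q_\ell$ to $\F_{q^n}$. By Lemma \ref{l.formal}(d), we may replace
$(K,g)$ by $(K',g^n)$.

We may thus assume that the connected components of $T_\eta$ are
geometrically irreducible. By (N1) and Proposition \ref{p.proper}, it is
enough to treat their closures separately. So assume that $T$ is integral,
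that $T_\eta$ is geometrically irreducible, and that $T_s\neq\emptyset$. Then
$\dim(T_\eta)\le d$. By de Jong's theorem \cite[Theorem 6.5]{dJ}, there are a
finite extension $K_1/K$, a strictly semistable $\cO_{K_1}$-scheme $W$ with
geometrically irreducible generic fiber, and a proper, surjective,
generically finite morphism $h\colon W\to T\otimes\cO_{K_1}$. These
properties persist under unramified extension of $K_1$, so by the preceding
paragraph we may assume $K_1=K$. Since $W_\eta$ and $T_\eta$ are smooth, the
trace map divided by $\deg(h)$ splits $\Q_\ell\to Rh_{\eta*}\Q_\ell$. By
(N1), $\psi_T\Q_\ell$ is a direct summand of $Rh_{s*}\psi_W\Q_\ell$. The
latter lies in $\cC_d(T_s)$ by the semistable case and Proposition
\ref{p.proper}.
\end{proof}

\begin{remark}\label{r.res}
We recall two facts about a qcqs rigid space $X$ of dimension $\le d$.
\begin{enumerate}
\item The space $X$ has an admissible formal model. Given such a model $\cX$,
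    every proper morphism $f\colon Y\to X$ extends to a morphism
    $\cY\to\cX$ of admissible formal schemes \cite[Theorem 4.1]{BL}, and
    this extension is proper \cite[Theorem 3.1]{Lut}. Thus $\psi_\cX
    Rf_*M\simeq Rf_{s*}\psi_\cY M$ by (N1). By Proposition \ref{p.proper},
    \begin{equation}\label{e.push}
    \psi_\cY M\in\cC_e(\cY_s)\implies\psi_\cX Rf_*M\in\cC_e(\cX_s).
    \end{equation}
\item Let $Z$ be the singular locus of $X_\red$. By Temkin's resolution of
    singularities \cite[Theorem 5.2.2]{Tem12}, there is a proper morphism
    $f\colon Y\to X$ with $Y$ smooth such that $E=f^{-1}(Z)$ is nowhere
    dense in $Y$ and $f$ identifies $Y\setminus E$ with $X_\red\setminus Z$.
    In particular $\dim(Y)\le d$, while $Z$ and $E$ have dimension $\le d-1$
    and are empty if $d=0$. Write $u\colon Z\to X$ and $v\colon E\to X$ for
    the natural proper maps. There is a distinguished triangle
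    \begin{equation}\label{e.MV}
    Rv_*\Q_\ell[-1]\to\Q_\ell\to Rf_*\Q_\ell\oplus u_*\Q_\ell\to
    Rv_*\Q_\ell.
    \end{equation}
    Indeed, by proper base change, the fibers of $\Q_\ell\to u_*\Q_\ell$ and
    of $Rf_*\Q_\ell\to Rv_*\Q_\ell$ are both identified with the extension by
    zero of $\Q_\ell$ from $X\setminus Z$.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem \ref{t.psi2}]
\emph{The constant sheaf, for $X$ smooth.} By Lemma \ref{l.formal}(c) we may
assume that $\cX$ is affine. By Elkik's algebraization theorem
(\cite[Th\'eor\`eme 7]{Elkik}, see also \cite[Theorem 3.1.3]{Tem17}), $\cX$
is then the completion of a separated flat $\cO_K$-scheme of finite type with
smooth generic fiber. As $\dim(\cX_s)=\dim(X)$, we conclude by (N3) and Lemma
\ref{l.alg}.

\emph{The constant sheaf, for any $X$.} We argue by induction on $d$, and
apply $\psi_\cX$ to \eqref{e.MV}. By the smooth case, the induction
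hypothesis, and \eqref{e.push}, the complex $\psi_\cX Rf_*\Q_\ell$ lies in
$\cC_d$, while $\psi_\cX u_*\Q_\ell$ and $\psi_\cX Rv_*\Q_\ell$ lie in
$\cC_{d-1}$ (and vanish if $d=0$). Hence $\psi_\cX\Q_\ell\in\cC_d$ by Lemma
\ref{l.formal}(a).

\emph{The intersection complex.} The complex $\IC_X$ is the direct sum of the
direct images of the intersection complexes of the irreducible components of
$X$. By \eqref{e.push} and the inclusions $\cC_e[e-d]\subseteq\cC_d$ for
$e\le d$, we may assume that $X$ has pure dimension $d$. Let $f$ be as in
Remark \ref{r.res}(b). The perverse sheaf $\pH^d(Rf_*\Q_\ell)$ restricts to
$\Q_\ell[d]$ on $X\setminus Z$, so it admits the intermediate extension
$\IC_X$ as a subquotient. By (N2), $\psi_\cX\IC_X$ is a subquotient of
$\pH^d(\psi_\cX Rf_*\Q_\ell)$. We have just seen that $\psi_\cX
Rf_*\Q_\ell\in\cC_d$. Lemma \ref{l.formal}(b) now gives
$\psi_\cX\IC_X[-d]\in\cC_d$.
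\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
We show that $\alpha\in\Sigma_q(i,d)$ whenever $\dim(X)\le d$. For $H^i_c$
and $\IH^{i-d}_c$, choose a formal model $\cX$ of $X$ and combine (N4) with
Theorem \ref{t.psi2}, taking $V=\cX_s$ in the definition of $\cB_d(\cX_s)$.

Next consider $\IH^{i-d}$. Passing to irreducible components and using
\eqref{e.shift} with $m=0$ and $c=d-e$ for a component of dimension $e$, we
may assume that $X$ has pure dimension $d$. Then $D_X\IC_X\simeq\IC_X(d)$
\cite[proof of Theorem 4.13]{BH}, so that
\[
\IH_c^{d-i}(X_C,\Q_\ell)\simeq\IH^{i-d}(X_C,\Q_\ell)^\vee(-d).
\]
Thus $q^d/\alpha\in\Sigma_q(2d-i,d)$, and $\alpha\in\Sigma_q(i,d)$ by
\eqref{e.dual}.

It remains to treat $H^i$. On a smooth connected space of dimension $e\le d$
we have $H^i=\IH^{i-e}$, and $\Sigma_q(i,e)\subseteq\Sigma_q(i,d)$. This
settles the smooth case. In general, \eqref{e.MV} gives a $G_K$-equivariant
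exact sequence
\[
H^{i-1}(E_C,\Q_\ell)\to H^i(X_C,\Q_\ell)\to
H^i(Y_C,\Q_\ell)\oplus H^i(Z_C,\Q_\ell).
\]
By \eqref{e.shift}, both $\Sigma_q(i-1,d-1)$ and $\Sigma_q(i,d-1)$ are
contained in $\Sigma_q(i,d)$. We conclude by the smooth case and induction on
$d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.wt}]
We have shown that $\alpha\in\Sigma_q(i,d)$, so $\alpha$ is a $q$-Weil
number. A Weil number that is an algebraic integer has weight $\ge0$, since
its norm is a nonzero integer. Apply this to $\alpha/q^{\max(0,i-d)}$ and to
$q^{\min(i,d)}/\alpha$.
\end{proof}

\end{document}
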